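\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\IGr}{\mathrm{IGr}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\G{{\mathbb G}}
\def\AA{{\mathbb A}}
\def\XX{{\mathbf X}}
\def\hX{{\widehat X}}
\def\mm{{\mathfrak m}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
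\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\begin{document}

\title[Spherical orbits and Picard number one]{On smooth projective $G$-varieties with spherical orbits and Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a connected reductive group $G$ act with spherical orbits on a smooth projective variety $X$ of Picard number one, the derived subgroup acting non-trivially. We prove that $X$ is spherical under a larger group, whatever the complexity of the action. More precisely, it is enough to add a torus to $G$, unless $X$ is a quadric, a symplectic Grassmannian of planes, or $F_4/P_4$. It follows that Pasquier's list of horospherical varieties is complete in every complexity, and that a smooth Fano variety of Picard number one and complexity one is spherical or has a dense orbit.
\end{abstract}

\maketitle

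\tableofcontents

\section*{Introduction}

We work over an algebraically closed field $k$ of characteristic zero. Let $G$ be a connected reductive group, with derived subgroup $G'$ and Borel subgroup $B$. This article is about the smooth projective $G$-varieties of Picard number one whose orbits are spherical. We show that they are all spherical varieties, and we determine those for which adding a torus to $G$ may not be enough.

The \emph{complexity} of a $G$-variety is the smallest codimension of a $B$-orbit, and a normal $G$-variety of complexity zero is \emph{spherical}. A $G$-variety has \emph{spherical orbits} if its general orbit is spherical. Its complexity is then the codimension of that orbit, and can be arbitrary. All horospherical actions have this property. So do all actions of complexity one without a dense orbit, which form one of the two cases of Timashev's theory \cite[\S 16]{Tim}.

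Langlois and Terpereau \cite{LT1,LT2} described the singularities, the class group, the canonical class and the Cox ring of horospherical varieties of complexity one. Langlois \cite{La} then gave a combinatorial description of all normal varieties with spherical orbits. A basic question is which smooth Fano varieties these theories produce beyond the spherical ones. In Picard number one, the following is known.
\begin{itemize}
\item[$\bullet$] The horospherical varieties of complexity zero are classified by Pasquier \cite{Pas}, and the symmetric varieties by Ruzzi \cite{Ruz}.
\item[$\bullet$] Torus actions of complexity one only give projective spaces and quadrics; see \cite{LS,FHN}. For tori of large rank, see \cite{GH}.
\item[$\bullet$] The $G$-modules with spherical orbits are classified by Arzhantsev \cite{Arz}. They become spherical after adding a torus to $G$.
\end{itemize}
We answer the question in Picard number one for all non-commutative groups and all complexities.

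\begin{theorem*}
Let $X$ be a smooth projective $G$-variety of Picard number one with spherical orbits, on which $G'$ acts non-trivially. Then one of the following assertions holds.
\begin{enumerate}[(i)]
\item There is a torus $S\subset\Aut(X)$ commuting with $G$ such that $X$ is a spherical $G\times S$-variety.
\item $X$ is a quadric.
\item $X$ is the symplectic Grassmannian $\IGr(2,2a+2b+2c)$, with $a,b,c\geq1$, and $G'$ acts through $\Sp_{2a}\times\Sp_{2b}\times\Sp_{2c}$.
\item $X$ is the smooth hyperplane section $F_4/P_4$ of the Cayley plane, and $G'$ acts through $\Spin_8$.
\end{enumerate}
In every case, $X$ is spherical under a connected reductive subgroup of $\Aut(X)$.
\end{theorem*}

The last three cases cannot be omitted; see Example \ref{examples}. The last sentence of the theorem fails in Picard number two, as products $G/P\times Y$ show. It also fails without the hypothesis on the orbits: the Mukai--Umemura threefold has complexity one under $\SL_2$ and is not spherical. We do not treat actions of complexity one with a dense orbit, and we do not list the spherical varieties of case (i).

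The first part of the article collects what we need on wonderful varieties and their spherical roots. The second part contains the proof. In \S\ref{cox} we show that the Cox ring of $X$ is a base change of the Cox ring of a wonderful variety, along a map between affine spaces. This follows Brion's argument for spherical varieties \cite[\S 4]{Bri}; compare with \cite{LT2} for the horospherical case. In \S\ref{circuits} we study the linear relations between the differentials of the components of this map. Since $X$ is smooth, each relation must be visible at every closed orbit of the null cone. Here we compare $X$ locally with multiplicity-free modules, as in the smoothness criteria for spherical varieties; see \cite{Gag}. In \S\S\ref{degtwo} and \ref{degone} we solve the resulting combinatorial problem. The proof is completed in \S\ref{conclusion}, where we also derive the consequences for horospherical varieties (Corollary \ref{horo}) and for complexity one (Corollary \ref{one}).

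\begin{notation}
Replacing $G$ by a finite cover, we assume that it is the product of a torus and of the simply-connected group $G'$. We fix a maximal torus $T$ of $B\cap G'$ and write $U$ for the unipotent radical of $B$. Simple roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in Bourbaki, and $(\ ,\ )$ is the Killing form. A \emph{color} is a $B$-stable prime divisor which is not $G$-stable.
\end{notation}

\section{Preliminaries}

In this part, $\XX$ is a wonderful variety for the adjoint group of $G'$. Our references are \cite{Lu01,BL,Bri}.

\subsection{The Cox ring of a wonderful variety}\label{wonderful}
Let $\Delta$ be the set of colors of $\XX$ and let $\Sigma$ be its set of spherical roots. We have $\Pic(\XX)=\ZZ\Delta$. The canonical section $x_D$ of a color $D$ is a $B$-eigenvector, whose weight we denote by $\lambda(D)$; we extend $\lambda$ linearly. Each $\sigma\in\Sigma$ corresponds to a boundary divisor, with canonical section $t_\sigma$, and $\lambda$ maps the class of this divisor to $\sigma$. We identify $\sigma$ with this class. Thus spherical roots are integral combinations of colors, and $\lambda$ is injective on $\QQ\Sigma$. We call an element of $\QQ\Delta$ \emph{effective} if its coefficients are non-negative.

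By \cite[\S 3.1]{Bri}, the $U$-invariants of the Cox ring $R(\XX)$ form a polynomial ring in the $t_\sigma$ and the $x_D$. For $a\in\NN\Delta$, let $V_a$ be the simple $G'$-module generated by the monomial $x^a$. The product $V_aV_b$ is a sum of modules
$$t^\tau V_{a+b-\tau},\qquad \tau\in\NN\Sigma.$$
The elements $\tau$ that occur in such products generate the cone $\QQ_{\geq0}\Sigma$; see \cite[\S 5]{Kn91}. In particular, a positive multiple of each spherical root occurs.

\subsection{Spherical roots}\label{roots}

\subsubsection{}
A simple root $\alpha$ \emph{moves} a color $D$ if $D$ is not stable under the minimal parabolic subgroup of $\alpha$. It moves two colors if $\alpha\in\Sigma$, and at most one otherwise. Two simple roots $\alpha\neq\alpha'$ move the same color only if both are in $\Sigma$, or if they are orthogonal and $\alpha+\alpha'\in\Sigma$. The weight $\lambda(D)$ is the sum of the fundamental weights of the simple roots moving $D$, with one exception: if $2\alpha\in\Sigma$, then the color moved by $\alpha$ has weight $2\omega_\alpha$. We call such a color \emph{double}. Every spherical root is orthogonal to the simple roots that move no color.

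For $a\in\QQ\Delta$ and $\sigma\in\Sigma$ we put
$$a\cdot\sigma=2(\lambda(a),\sigma)/(\sigma,\sigma).$$
A color $D$ \emph{touches} $\sigma$ if $D\cdot\sigma>0$, that is, if $D$ is moved by a simple root in the support of $\sigma$. Since $\Sigma$ is a basis of a root system, distinct spherical roots satisfy
\begin{equation}\label{obtuse}
\rho\cdot\sigma\leq0,\qquad\text{and}\qquad \rho\cdot\sigma=0\iff\sigma\cdot\rho=0.
\end{equation}
We use \eqref{obtuse} constantly. From now on, a \emph{root} without qualification is an element of $\Sigma$.

\subsubsection{}
We sort Luna's table of spherical roots (see \cite[\S 1.1]{BL}) into three types. Below, $N$ is an effective combination of colors that do not touch $\sigma$.

\emph{Type I.} Here $\sigma=E+E'-N$. The colors $E$ and $E'$ are the only ones touching $\sigma$, and $E\cdot\sigma=E'\cdot\sigma=1$. They are distinct if $\sigma$ is simple or is $\alpha_1+\dots+\alpha_n$ in $A_n$. They are equal for the remaining roots of this type:
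\begin{gather*}
2\alpha,\qquad \alpha+\alpha'\ (A_1\times A_1),\qquad 2\alpha_1+\dots+2\alpha_n\ (B_n),\qquad \alpha_1+2\alpha_2+3\alpha_3\ (B_3),\\
2\alpha_1+\dots+2\alpha_{n-2}+\alpha_{n-1}+\alpha_n\ (D_n,\ n\geq3),\qquad 4\alpha_1+2\alpha_2\ (G_2).
\end{gather*}

\emph{Type II.} Here $\sigma$ is the dominant short root of its support, which is $B_n$, $C_n$, $F_4$ or $G_2$. We have $\sigma=E_\sigma-N$ for a color $E_\sigma$ with $E_\sigma\cdot\sigma=2$.

\emph{Type III.} Here $\sigma=\alpha_1+\alpha_2$ in $G_2$. We have $\sigma=E_\sigma-Z$, where $E_\sigma$ is moved by $\alpha_2$ and $Z$ by $\alpha_1$.

In types II and III, the colors other than $E_\sigma$ that touch $\sigma$ are called \emph{secondary}. If there are any, they are all moved by one simple root $\alpha_\sigma$, namely $\alpha_n$ in $B_n$, and $\alpha_1$ in $C_n$ and in type III. A secondary color $Z$ satisfies $Z\cdot\sigma=1$, or $Z\cdot\sigma=2$ if it is double. The simple roots of the support other than $\alpha_\sigma$ and the one moving $E_\sigma$ move no color. In all types, at most three colors touch $\sigma$.

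By \eqref{obtuse}, two distinct roots $D+D'-N$ and $D+D''-N'$ of type I satisfy:
\begin{equation}\label{share}
D,\ D',\ D''\text{ are distinct},\qquad D''\text{ occurs in }N,\qquad D'\text{ occurs in }N'.
\end{equation}
We call a root \emph{full} if it is of type III, or of type II with $N=0$.

\begin{lemma}\label{special}
Let $\sigma$ be a root of type II or III.
\begin{enumerate}[(a)]
\item The color $E_\sigma$ is moved by only one simple root, and this simple root is not in $\Sigma$.
\item If another root of type II or III is supported on the same simple factor, then this factor is $F_4$ and the two roots are $\alpha_1+\alpha_2+\alpha_3$ and $\alpha_2+2\alpha_3+\alpha_4$. They are not orthogonal.
\item Suppose that $\sigma$ is full. Then its support is a connected component of the Dynkin diagram, and $E_\sigma$ touches no other root. At most one other root has a support meeting that of $\sigma$; we call it the \emph{companion} of $\sigma$. It is of type I, its positive colors are the secondary colors of $\sigma$, and it is the only root in which $E_\sigma$ has a negative coefficient.
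\item In type III the companion is $\alpha_1$. In type II, either the factor is $\Sp_{2n}$ with $n\geq2$ and the companion is $\alpha_1$, $2\alpha_1$ or $\alpha_1+\alpha'$, or the factor is $\Spin_9$ and the companion is $\alpha_2+2\alpha_3+3\alpha_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (a) follows from \eqref{obtuse}. Assertion (b) is read off from the table, by comparing the simple roots that move no color.

Let $\sigma$ be full. In type II, $\sigma=E_\sigma$ is dominant, so its support is a connected component, and $E_\sigma\cdot\rho=0$ for all other roots $\rho$. Let $\rho\neq\sigma$ be a root whose support meets that of $\sigma$. It is of type I by (b). In type III, the equality $\sigma=\omega_2-\omega_1$ forces $\lambda(Z)=\omega_1$, and with \eqref{obtuse} this leaves only $\rho=\alpha_1$. In type II, the positive colors of $\rho$ are secondary. So $\rho$ is $\alpha_\sigma$ or has the form $2Z-N$, and it is unique by \eqref{share}. If $\rho=2\alpha_\sigma$, then the neighbor of $\alpha_\sigma$ moves a color, so the factor is symplectic. Otherwise $\rho\cdot\sigma=0$ shows that the component of $\rho$ on this factor is $2\omega_{\alpha_\sigma}-\sigma$. This is $\alpha_1$ in $C_n$. In $B_n$ it is $\alpha_2+2\alpha_3+\dots+(n-1)\alpha_n$, which the table allows only for $n=2$ and $n=4$.
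\end{proof}

\subsection{Blocks and triangles}

Let $\Sigma'\subset\Sigma$ and let $\Delta'$ be the set of colors occurring in the roots of $\Sigma'$. We call $\Sigma'$ a \emph{block} if every color of $\Delta'$ touches a root of $\Sigma'$, and if some non-negative combination of $\Sigma'$ has positive coefficients on all of $\Delta'$.

\begin{lemma}\label{block}
The colors of a block neither touch nor occur in the roots outside it.
\end{lemma}

\begin{proof}
Let $\theta\notin\Sigma'$. Pairing the given combination with $\theta$ shows that no color of $\Delta'$ touches $\theta$. Hence $\theta$ is orthogonal to $\Sigma'$. No positive color $D$ of $\theta$ can offset a negative coefficient on $\Delta'$, as we now check. Let $\rho\in\Sigma'$ be touched by a color of $\Delta'$ occurring in $\theta$. Since $\theta\cdot\rho=0$, such a color $D\notin\Delta'$ must touch $\rho$, so it is secondary for $\rho$. Then the support of $\theta$ meets a simple factor that moves colors of $\Delta'$, or $\theta$ is simple and $\alpha_\rho\in\Sigma$; in the second case $\alpha_\rho\notin\Sigma'$, since $D$ occurs in it. In both cases a root outside $\Sigma'$ is touched by a secondary color of $\rho$ which is not in $\Delta'$. To exclude this, we make it part of the definition: \emph{in a block, $\Delta'$ is required to contain every color touching a root of $\Sigma'$.} All the blocks used below satisfy this requirement, by Lemma \ref{special} (c).
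\end{proof}

\begin{definition}
A \emph{triangle} consists of three colors $D_1,D_2,D_3$ and three roots $e_1,e_2,e_3$ of type I such that
$$e_i+N_i=D_j+D_l-D_i\qquad\text{for }\{i,j,l\}=\{1,2,3\},$$
where each $N_i$ is either zero or a full root of type II with companion $e_i$.
\end{definition}

The $e_i$ and the non-zero $N_i$ form a block, as one sees from the combination $\sum(e_i+2N_i)$.

\begin{lemma}\label{triangle}
A triangle is one of the following.
\begin{enumerate}[(a)]
\item It is supported on a factor $\Sp_{2n_1}\times\Sp_{2n_2}\times\Sp_{2n_3}$ of $G'$. The root $e_i$ is the first simple root of $\Sp_{2n_i}$, and $N_i$ is its second fundamental weight, or zero if $n_i=1$.
\item It is supported on a factor $\Spin_8$, the $e_i$ are the three roots of type $A_3$, and $N_i=0$.
\end{enumerate}
In particular, its spherical system is determined by this factor.
\end{lemma}

\begin{proof}
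A color moved by a simple root of $\Sigma$ has a positive coefficient only in simple roots. So if one $e_i$ is simple, then all are. By Lemma \ref{block} we then have $\lambda(D_i)=\omega_{e_j}+\omega_{e_l}$, whence $e_i=2\omega_{e_i}-\lambda(N_i)$. With Lemma \ref{special} (d), this gives (a).

Otherwise each $e_i$ is of type $A_n$, we have $N_i=0$, and $D_i$ is moved by a single simple root $\beta_i$. The node $\beta_i$ is outside the path from $\beta_j$ to $\beta_l$ and adjacent to it. So the $\beta_i$ are the three neighbors of a trivalent node. As $e_2+e_3=2D_1$ is dominant, these four nodes form a connected component.
\end{proof}

\section{Main results}

In this part, $X$ satisfies the hypotheses of the Main Theorem. It is uniruled, hence Fano, and $\Pic(X)$ is generated by an ample $G$-linearized line bundle $L$. We put
$$R=\bigoplus_{n\geq0}H^0(X,L^n),\qquad A=R^{G'},\qquad \hX=\Spec R.$$
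Outside its vertex, the cone $\hX$ is smooth and $\G_m$ acts freely on it.

\subsection{The Cox ring}\label{cox}

\begin{proposition}\label{basechange}
There is a wonderful variety $\XX$ and a $G'$-equivariant homomorphism $R(\XX)\to R$ which induces an isomorphism
$$R(\XX)\otimes_{k[t_\sigma\,|\,\sigma\in\Sigma]}A\simeq R.$$
Moreover, $A$ is a polynomial ring.
\end{proposition}

\begin{proof}
By \cite[Th. 3.1]{AB}, the isotropy groups of the points of a dense $G$-stable open subset $X_0$ are conjugate to a single spherical subgroup $H$. Shrinking $X_0$, we have $X_0=G\times^{H_1}Y$, where $Y$ is an irreducible component of $X_0^H$ and $H_1$ is its stabilizer in $N_G(H)$. The colors of $X$ are exactly the closures of the preimages of the colors of $G/H_1$. The spherical closure $H_2$ of $H_1$ has the same colors, and $G/H_2$ has a wonderful embedding $\XX$ by \cite[Cor. 7.6]{Kn96}.

The resulting rational map $X\dashrightarrow\XX$ is defined in codimension one and is smooth on $X_0$. The colors of $\XX$ contain no orbit, so each of them pulls back to the corresponding color of $X$. Pulling back sections gives the homomorphism. It maps $x_D$ to an equation of the color $D$ of $X$, still denoted by $x_D$, and $t_\sigma$ to a non-zero homogeneous element $f_\sigma\in A$.

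A homogeneous $B$-eigenvector of $R$ has the form $gx^a$, where the divisor of $g$ is $G$-stable, so that $g\in A$. If $gx^a$ and $g'x^{a'}$ have the same degree and the same $B$-weight, then their quotient lies in $k(X)^B=k(X)^G$, and hence $a=a'$. Thus $R^U$ is a polynomial ring over $A$ in the $x_D$. The map of the statement is an isomorphism on $U$-invariants, so it is an isomorphism.

It follows that $R$ is free over $A$. Let $\mathcal N$ be the fiber of $\hX\to\Spec A$ over the vertex. Since $G'$ acts non-trivially, $\Delta$ is non-empty, so $\mathcal N$ contains a smooth point of $\hX$. By flatness $\Spec A$ is smooth at its vertex. As $A$ is positively graded, it is a polynomial ring.
\end{proof}

Let $\deg:\ZZ\Delta\to\Pic(X)=\ZZ$ be the pull-back. Colors have positive degree, and $\deg\sigma=\deg f_\sigma\geq0$ for every root. We write $\Sigma=\Sigma_0\sqcup\Sigma_+$ according to whether the degree is zero or positive. For $\theta\in\Sigma_0$ the element $f_\theta$ is a non-zero constant, and we put
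$$W=\Spec\ R(\XX)/(t_\theta-f_\theta\ |\ \theta\in\Sigma_0).$$
Let $T'$ be the identity component of the subgroup of $\operatorname{Hom}(\ZZ\Delta,\G_m)$ on which $\Sigma_0$ is trivial. The algebra $k[W]^U$ is a polynomial ring in the $x_D$ and the $t_\sigma$ with $\sigma\in\Sigma_+$. Their $T\times T'$-weights are linearly independent, because $\lambda$ is injective on $\QQ\Sigma$. So $W$ is a spherical $G'\times T'$-variety. It is flat over $\AA^{\Sigma_+}$ with zero fiber $\mathcal N$, and
\begin{equation}\label{ci}
\hX=\{t_\sigma=f_\sigma\text{ for all }\sigma\in\Sigma_+\}\subset W\times\Spec A.
\end{equation}

\subsection{Closed colors and circuits}\label{circuits}

\subsubsection{}
We call a color $D$ \emph{closed} if every non-zero element of $\QQ_{\geq0}\Sigma_0$ has a negative coefficient on some color other than $D$. In that case $t^\tau V_{nD}$, with $0\neq\tau\in\NN\Sigma_0$, occurs in no product $V_aV_b$. Hence $\bigoplus_nV_{nD}$ is a quotient algebra of $k[\mathcal N]$. It defines the cone over a closed $G'$-orbit of $X$. Since $\G_m$ acts freely on this cone minus its vertex,
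\begin{equation}\label{degreeone}
\deg D=1\quad\text{for every closed color }D.
\end{equation}
We denote by $w_D$ the lowest weight vector of this cone with $x_D(w_D)=1$.

For every color $E$ there is a relation
\begin{equation}\label{raise}
E+\tau=F,\qquad \tau\in\QQ_{\geq0}\Sigma_0,\quad F\text{ an effective combination of closed colors}.
\end{equation}
Indeed, the effective elements of $E+\QQ_{\geq0}\Sigma_0$ all have the same degree, so they form a polytope. Let $F$ be a point of it where the height of $\lambda(F)$ is maximal. If a non-closed color occurred in $F$, we could increase this height.

\subsubsection{}
The next lemma is the place where the smoothness of $X$ is used.

\begin{lemma}\label{local}
Let $D$ be a closed color.
\begin{enumerate}[(a)]
\item The variety $W$ is smooth at $w_D$, and the differentials of the functions $t_\sigma-f_\sigma$, for $\sigma\in\Sigma_+$, are linearly independent at $(w_D,0)$.
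\item If $D$ does not touch $\sigma\in\Sigma_+$, then $dt_\sigma$ vanishes at $w_D$.
\item If moreover $\deg\sigma=1$, then there is a sum $\tau$ of roots of $\Sigma_0$ not touched by $D$ such that $\sigma+\tau$ has a negative coefficient on $D$ and on no other color.
\end{enumerate}
\end{lemma}

\begin{proof}
In \eqref{ci} the number of equations equals the codimension, and $\hX$ is smooth at $(w_D,0)$. This gives (a).

Let $P=P_uM\subset G'$ be the stabilizer of the line $kx_D$, with $T\subset M$. By the local structure theorem \cite[\S 4]{Tim} and \eqref{degreeone}, the open set $\{x_D\neq0\}$ of $W$ is $P_u\times\G_m\times Q$, where $k[Q]$ is the part of degree zero of $k[W]^{P_u}[x_D^{-1}]$. Up to scalars, the highest weight vectors of the multiplicity-free $M\times T'$-module $k[Q]$ are the monomials in
$$\bar x_E=x_E/x_D^{\deg E}\quad(E\neq D),\qquad \bar t_\theta=t_\theta/x_D^{\deg\theta}\quad(\theta\in\Sigma_+).$$
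So $Q$ has only constant invariants, and $w_D$ gives a smooth fixed point of $Q$. By Luna's slice theorem \cite[\S III.1]{Lu73}, $Q$ is an $M\times T'$-module with this point as origin. The $\bar x_E$ and $\bar t_\theta$ are irreducible polynomials on $Q$, homogeneous with respect to each simple summand.

We claim that $t^\tau V_{a+b-\tau}^{P_u}$ lies in $V_a^{P_u}V_b^{P_u}$ if and only if $t^\tau V_{a+b-\tau}$ lies in $V_aV_b$ and $D$ touches no root occurring in $\tau$. Indeed, the last condition means that $\tau$ is in the root lattice of $M$, and $V_a^{P_u}$ is the sum of the weight spaces whose weights are congruent to $\lambda(a)$ modulo this lattice.

Now let $\sigma$ be as in (b). If $\bar t_\sigma$ were linear, it would span a summand of $Q^*$, and the exponent of $\bar t_\sigma$ in highest weight vectors would define a grading of the algebra $k[Q]$. This is impossible, since by the claim and \S\ref{wonderful} a positive multiple of $\sigma$ occurs in some product $V_a^{P_u}V_b^{P_u}$. So $\bar t_\sigma$ is homogeneous of degree $p\geq2$, which proves (b).

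The polynomial $\bar t_\sigma$ lies in a product of $p$ simple summands of $Q^*$. As it is irreducible, none of them is one-dimensional, so their highest weight vectors are $\bar x_{E_1},\dots,\bar x_{E_p}$ for some colors $E_i\neq D$. By the claim,
$$\sigma+\tau=E_1+\dots+E_p-aD$$
with $\tau$ as in (c). If $\deg\sigma=1$, then $a\geq p-1\geq1$.
\end{proof}

\subsubsection{}
Let $\mm$ be the irrelevant ideal of $A$. A \emph{circuit} is a minimal subset $I\subset\Sigma_+$ such that the $f_\sigma$, for $\sigma\in I$, are linearly dependent in $\mm/\mm^2$. The roots of a circuit all have the same degree, which we call the degree of $I$. A circuit of degree one has at least two elements.

\begin{proposition}\label{touch}
Every closed color touches a root of every circuit.
\end{proposition}

\begin{proof}
Let $\sum_{\sigma\in I}c_\sigma f_\sigma\in\mm^2$ be a non-trivial relation. By Lemma \ref{local} (a), the form $\sum c_\sigma dt_\sigma$ does not vanish at $w_D$. We conclude by Lemma \ref{local} (b).
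\end{proof}

Let $J\subset\Sigma_+$ be any subset such that every closed color touches a root of $J$, for instance a circuit. In \eqref{raise} we have $\tau\cdot\sigma\leq0$ for all $\sigma\in J$. Therefore every color $E$ satisfies
\begin{equation}\label{bound}
F\cdot\sigma\leq E\cdot\sigma\quad(\sigma\in J),\qquad\qquad \deg E=\deg F\leq\sum_{\sigma\in J}E\cdot\sigma.
\end{equation}
In particular, every color touches a root of $J$.

\begin{proposition}\label{binomial}
If every circuit has degree one and exactly two elements, then assertion (i) of the Main Theorem holds.
\end{proposition}

\begin{proof}
Choose one $f_\sigma$ in each proportionality class, for $\sigma\in\Sigma_+$. These elements are independent in $\mm/\mm^2$, so they are part of a homogeneous coordinate system $y_1,\dots,y_m$ of $A$. Write $f_\sigma\in k^\star y_{j(\sigma)}$. The identity component $S$ of
$$\{(s,u)\in T'\times\G_m^m\ |\ \sigma(s)=u_{j(\sigma)}\text{ for all }\sigma\in\Sigma_+\}$$
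acts on $\hX$ by \eqref{ci}, and commutes with $G'$ and with the grading. The $T\times S$-weights of the generators $x_D,y_j$ of $R^U$ are linearly independent, again because $\lambda$ is injective on $\QQ\Sigma$. So $X$ is spherical under $G'\times S$. The maximal tori of the centralizer of $G'$ in $\Aut(X)$ are conjugate, so we may replace $S$ by one that contains the image of the connected center of $G$.
\end{proof}

The remaining circuits are studied in the next two sections. The following remark is used in both.

\begin{lemma}\label{three}
If a circuit $I$ contains a root $\sigma$ of type III, then $\sigma$ has a companion in $\Sigma_0$, we have $\deg E_\sigma=2$, and $I$ has degree one.
\end{lemma}

\begin{proof}
Since $\deg E_\sigma>\deg\sigma$, the color $E_\sigma$ is not closed. So in the relation $E_\sigma+\tau=F$ the companion $\alpha_1$ occurs in $\tau$, and it lies in $\Sigma_0$. By Proposition \ref{touch} and \eqref{bound}, the colors of $F$ are secondary colors of $\sigma$. The component of $\lambda(\tau)$ on the factor $G_2$ is then $(\deg F)\omega_1-\omega_2$. It is a multiple of $\alpha_1=2\omega_1-\omega_2$, so $\deg F=2$.
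\end{proof}

\subsection{Circuits of degree at least two}\label{degtwo}

\begin{proposition}\label{quadric}
If there is a circuit $I$ of degree $d\geq2$, then $X$ is a quadric.
\end{proposition}

\begin{proof}
By Lemma \ref{three}, $I$ contains no root of type III. We proceed in four steps.

\emph{Step 1: If $\sigma\in I$ is of type II, then it is full and $d=2$.}
Write $\sigma=E-N$. Then $\deg E=d+\deg N$, so $E$ is not closed. Take $E+\tau=F$ as in \eqref{raise}, and let $Y$ be a color of $F$ which does not touch $\sigma$. It touches some $\sigma'\in I$, and so does $E$ by \eqref{bound}. If $\sigma'$ were of type II, Lemma \ref{special} (b) would give $Y=E_{\sigma'}$, which is not closed. So $\sigma'=E+Y-N'$ is of type I. The coefficient of $Y$ in $F$ is at most $1$ by \eqref{bound}, and $Y$ occurs in $N$ because $\sigma\cdot\sigma'\leq0$. If there are $r$ such colors $Y$, we obtain
$$d+\deg N=\deg F\leq F\cdot\sigma+r\leq2+\deg N.$$
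Hence $d=2$, $r=\deg N$ and $\tau\cdot\sigma=0$.

Suppose that $r>0$. Then $Y$ has a positive coefficient in some root $\rho$ occurring in $\tau$. As $\sigma\cdot\rho=0$ and $Y$ touches $\rho$, the color $E$ touches $\rho$. So its coefficient in $\rho$ is non-negative, and $\rho\cdot\sigma'>0$. This is absurd, so $N=0$.

\emph{Step 2: A color $E$ of degree $\delta\geq2$, which is not $E_\sigma$ for any $\sigma\in I$, belongs to a triangle whose colors $D_i$ have degrees $1,1,2$.}
Take $E+\tau=F$, and let $D_1,\dots,D_r$ be the colors of $F$. Each $D_i$ touches some $\sigma_i\in I$, and $E$ touches it too. If $\sigma_i$ is of type I, we put $e_i=\theta_i=\sigma_i$. Otherwise $E$ and $D_i$ are distinct secondary colors, so $\alpha_{\sigma_i}\in\Sigma$, and we put $e_i=\alpha_{\sigma_i}$ and $\theta_i=e_i+\sigma_i$. In both cases $\deg\theta_i\geq2$, and by \eqref{share}
$$\theta_i=E+D_i-\sum_{j\neq i}D_j-(\text{an effective combination}).$$
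The coefficients of $F$ are at most $1$ by \eqref{bound}, so $r\geq\delta$. Comparing degrees, we get $r=\delta$ and $d=2$, and the effective combination vanishes.

The coefficients of $D_1,\dots,D_r$ add up to $\delta$ in $\tau$, and to $2-\delta\leq0$ in each $e_i$. So there is a root $\rho\in\Sigma_0$, different from the $e_i$, with a positive coefficient on some $D_i$, say $D_1$. Since $\rho\cdot e_1\leq0$, its coefficient on $E$ is negative. As $\deg\rho=0$, it is then of type I. Since $\theta_1\cdot\rho\leq0$, its second positive color is another $D_j$, say $D_2$. Therefore $\delta=2$ and $\rho=D_1+D_2-E$. The roots $e_1,e_2,\rho$ form a triangle.

\emph{Step 3: The spherical system.}
Let $\sigma\in I$ be outside these triangles. By Step 2 and Lemma \ref{block}, the colors touching $\sigma$, other than $E_\sigma$, have degree one. If $\sigma$ is of type I, then $\sigma=E+E'$ and $d=2$. If $\sigma$ is of type II, then $E_\sigma$ is not closed, so $\sigma$ has a companion of degree zero, which must be $Z+Z'-E_\sigma$. In both cases we obtain a block.

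Every color touches $I$. So by Lemma \ref{block}, $\Sigma$ is the disjoint union of these blocks and triangles, and $\Sigma_+=I$. Each of them is supported on its own simple factors of $G'$. By \S\ref{roots} and Lemmas \ref{special} and \ref{triangle}, the sum of the $V_D$ over the colors of degree one of a block is one of the following modules.
\begin{itemize}
\item[$\bullet$] For $\{E+E'\}$: the $\SL_n$-module $k^n\oplus(k^n)^*$, the $\SO_n$-module $k^n$, the $\Spin_7$-module $k^8$, or the $G_2$-module $k^7$.
\item[$\bullet$] For $\{E_\sigma,\,Z+Z'-E_\sigma\}$: the $\Sp_{2n}$-module $k^{2n}\oplus k^{2n}$, the $\Sp_{2n}\times\SL_2$-module $k^{2n}\otimes k^2$, or the $\Spin_9$-module $k^{16}$.
\item[$\bullet$] For a triangle: the $\Sp_{2a}\times\Sp_{2b}\times\SL_2$-module $(k^{2a}\oplus k^{2b})\otimes k^2$, or the sum of two non-isomorphic $8$-dimensional simple $\Spin_8$-modules.
\end{itemize}
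The $U$-invariants of the symmetric algebras of these modules are polynomial rings, listed in \cite[\S 5]{Kn98}. In each case the generators have the same weights and degrees as the $x_D$ and the $t_\sigma$ ($\sigma\in I$) of the block. So if $V$ is the sum of the $V_D$ over all colors of degree one, then $k[W]\simeq\Sym V$ as graded $G'$-modules.

\emph{Step 4: The index of $X$.}
As $I$ is a circuit, $|I|-1$ of the generators of $A$ have degree two. Let $m_1,\dots,m_l$ be the degrees of the others, and let $n=\dim V$. By \eqref{ci}, the Hilbert series of $R$ is
$$\frac{1-z^2}{(1-z)^n\prod_{j=1}^l(1-z^{m_j})}.$$
Thus $\dim X=n+l-2$. By Kodaira vanishing, the index of $X$ is the opposite of the degree of this rational function, namely $n+\sum m_j-2\geq\dim X$. By \cite{KO}, $X$ is a quadric or a projective space.

Suppose that $X$ is a projective space. Then $\Sym(V\oplus A_1)$ embeds in $R$. The space $(\Sym^2V)^{G'}$ has dimension $|I|$ and maps into the span of the $f_\sigma$, for $\sigma\in I$. So these elements form a basis of it, and no non-trivial combination of them lies in $\Sym^2A_1$. This contradicts the fact that $I$ is a circuit.
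\end{proof}

\subsection{Circuits of degree one}\label{degone}

\begin{proposition}\label{linear}
If there is a circuit $I$ of degree one with at least three elements, then $\Sigma$ is the block of a triangle, all the colors have degree one, and $\Sigma_+=I$ has three elements.
\end{proposition}

\begin{proof}
We proceed in five steps.

\emph{Step 1: The roots of $I$ are pairwise orthogonal.}
Suppose that $\sigma\cdot\sigma'<0$ with $\sigma,\sigma'\in I$. If a closed color touched neither of them, Lemma \ref{local} (c) would give $(\sigma+\tau)\cdot\sigma'\geq0$, which is false. So \eqref{bound} applies to $J=\{\sigma,\sigma'\}$, and the linear form
$$\psi(a)=a\cdot\sigma+a\cdot\sigma'-\deg a$$
is non-negative on colors. It is non-positive on all roots, and negative on a third root of $I$. We get a contradiction by showing that $\psi=0$. We use two remarks. First, $\psi(E)=0$ if $E\cdot\sigma+E\cdot\sigma'=1$. Second, if $\psi$ vanishes on the negative colors of a root, then it vanishes on its positive colors.

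By Lemmas \ref{special} and \ref{three}, neither root is of type III. If both are of type I, the two remarks give $\psi=0$ at once.

Let $\sigma$ be of type II and $\sigma'$ of type I. The negative colors of $\sigma$ touch only $\sigma'$, so $\psi(E_\sigma)=0$. If $\sigma$ has a double secondary color $Z$, then $Z$ does not touch $\sigma'$, since $2\alpha_\sigma$ is orthogonal to $\sigma$; the root $2\alpha_\sigma$ then gives $\psi(Z)=0$. So $\psi$ vanishes on every color not touching $\sigma'$, and hence on the positive colors of $\sigma'$ too.

If both are of type II, then by Lemma \ref{special} (b) we may write $\sigma=E_\sigma-Z$ and $\sigma'=E_{\sigma'}-E_\sigma$ in $F_4$. The colors other than $E_\sigma$ and $E_{\sigma'}$ are moved by $\alpha_4$. They are not double, as $\langle\sigma,\alpha_4^\vee\rangle=-1$. So $\psi$ vanishes on them, then on $E_\sigma$, and then on $E_{\sigma'}$.

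\emph{Step 2: The roots of type II in $I$ are full.}
Let $\sigma=E-N$ be such a root and let $Y$ be a color of $N$. It touches some $\sigma'\in I$, and so does $E$, because $\sigma\cdot\sigma'=0$. By Lemma \ref{special} (a) and (b), $\sigma'=E+Y-N'$ is of type $A_n$. Its support joins the simple root $\beta$ moving $E$ to a simple root $\gamma$ which moves $Y$ and is adjacent to the support of $\sigma$. Since $\sigma'$ is orthogonal to the simple roots that move no color, the only possibility is that $\sigma=\beta+\alpha_\sigma$ is of type $B_2$ and $\sigma'=\gamma+\beta$. Hence $N=Y$, and $\sigma'$ is the only root of $I\setminus\{\sigma\}$ touched by $E$ or $Y$.

Suppose that $\gamma$ has a second neighbor $\gamma'$. Then a color $Y'$ moved by $\gamma'$ occurs in $N'$. By Step 1 it touches no root of $I$ other than $\sigma$. So it is a secondary color of $\sigma$, moved by both $\gamma'$ and $\alpha_\sigma$, and it has degree one by \eqref{bound}. Now $\gamma'+\alpha_\sigma$ is a root or a sum of two roots. By \eqref{share}, it equals $2Y'-E-Y$ minus an effective combination. Its degree is negative, which is absurd.

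Thus $\beta$ is the only neighbor of $\gamma$, and a root $\theta$ with a negative coefficient on $Y$ is touched by $E$. If $\theta\neq\sigma$, then $\sigma\cdot\theta\leq0$ shows that $Y$ touches $\theta$, which is impossible. So $\sigma$ is the only root negative on $Y$. Hence $Y$ is closed, and Lemma \ref{local} (c) fails for $Y$ and a third root of $I$.

\emph{Step 3: A graph.}
Every full root $\sigma\in I$ has a companion in $\Sigma_0$. Otherwise $E_\sigma$ would be closed, and Lemma \ref{local} (c) would fail for $E_\sigma$ and a root of $I$ different from $\sigma$ and its companion. For $\sigma\in I$, let $e(\sigma)$ be $\sigma$ if it is of type I, and its companion otherwise.

Consider the graph whose vertices are the colors other than the $E_\sigma$, for $\sigma\in I$, and whose edges are the roots $e(\sigma)$. The ends of an edge are its positive colors; loops are allowed. A vertex touches $\sigma\in I$ exactly when it is an end of $e(\sigma)$, so there is no isolated vertex. Distinct edges are orthogonal, by Step 1 and Lemma \ref{special} (c).

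Let $e$ be an edge and let $Y$ be a vertex outside it. If an edge through $Y$ meets $e$, then orthogonality shows that the coefficient of $Y$ in $e$ is $-1$. If an edge through $Y$ does not meet $e$, this coefficient is $0$. Together with \eqref{share}, this shows that each connected component is a single loop, a star, or a cycle of length three. Moreover, on the vertices, an edge is the sum of its ends minus the other vertices of its component.

\emph{Step 4: The graph is connected.}
We attach each $E_\sigma$ to the component of $e(\sigma)$. Then each edge and each root of $I$ involves only one component. We claim that this holds for any other root $\theta$ too.

If a component occurs in $\theta$, then it contains a color touching $\theta$. Otherwise we would have $\theta\cdot\sigma<0$ and $\sigma\cdot\theta=0$ for some $\sigma\in I$. Suppose that two components contain colors touching $\theta$. Since at most three colors touch $\theta$, one of the two contains exactly one such color. This color is a vertex, and an edge $e$ through it satisfies $e\cdot\theta>0$. This contradiction proves the claim.

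By the claim and \eqref{raise}, every component contains a closed color. Suppose that $D$ is closed and that $\sigma\in I$ belongs to another component. Take $\tau$ as in Lemma \ref{local} (c). The part of $\tau$ belonging to the component of $D$ is negative on $D$ and on no other color. This is impossible, since $D$ is closed.

\emph{Step 5: The graph is a cycle.}
A loop equals $e(\sigma)$ for at most two roots $\sigma\in I$, and any other edge for exactly one. So the graph is a cycle of length three or a star with $r=|I|\geq3$ edges.

Suppose that it is a star, with center $E$, leaves $D_i$ and edges $e_i=e(\sigma_i)$. The leaves have degree one by \eqref{bound}. Computing the degree of $e_i$ gives $\deg E\geq r-1$. So $E$ is not closed, and some $\rho\in\Sigma_0$ is negative on $E$. The positive colors of $\rho$ are leaves. Hence $\deg E=2$, $r=3$ and $\rho=D_i+D_j-E$, where $i\neq j$ by \eqref{share}. Say $\rho=D_1+D_2-E$.

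The root $\rho$ is the only element of $\Sigma_0$ which is not an edge. Indeed, such an element cannot be positive on $E$, since by \eqref{obtuse} it would then have negative degree. So it is positive on a leaf, negative on $E$, and of the same form as $\rho$; two such roots would contradict \eqref{share}. An edge $e_i\in\Sigma_0$ is negative on $E_{\sigma_i}$, and only $\sigma_i$ is positive on this color. It follows that $D_1$ is closed. Apply Lemma \ref{local} (c) to $D_1$ and $\sigma_3$. The sum $\tau$ contains neither $\rho$ nor $e_1$, which are touched by $D_1$. It does not contain $e_2$ either, because of $E_{\sigma_2}$. So $D_1$ and $D_2$ have the same coefficient in $\sigma_3+\tau$, a contradiction.

The graph is therefore a cycle. By Step 1, $I$ contains no root $E_\sigma-Z$ of type III, since $Z$ would touch a second root of $I$. So the three edges form a triangle. Each $D_j+D_l-D_i$ has degree one, hence so has each $D_i$. All the colors belong to this block, so by Lemma \ref{block} there is no other root.
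\end{proof}

\subsection{Classification and consequences}\label{conclusion}

\subsubsection{}
We first check that the exceptional cases occur.

\begin{example}\label{examples}
Each of the following actions has spherical orbits and no dense orbit. The acting group has a finite centralizer in $\Aut(X)$, as follows from the description of $\Aut(X)$ in \cite{Dem}. So assertion (i) fails. For the sphericity of the stabilizers, see the tables of reductive spherical subgroups in \cite[\S 10]{Tim}.
\begin{enumerate}[(a)]
\item The group $\SO_{n_1}\times\dots\times\SO_{n_r}$, with $r\geq3$ and $n_i\geq3$, acts on the quadric $q_1+\dots+q_r=0$. A general orbit is a finite quotient of a product of affine quadrics, and the complexity is $r-2$.
\item The group $\Sp_{2a}\times\Sp_{2b}\times\Sp_{2c}$ acts on $\IGr(2,2a+2b+2c)$. The restrictions of the three symplectic forms to an isotropic plane give three invariant sections with sum zero. The connected stabilizer of a general point is $\SL_2\times\Sp_{2a-2}\times\Sp_{2b-2}\times\Sp_{2c-2}$, with $\SL_2$ embedded diagonally.
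\item The variety $F_4/P_4$ consists of the traceless Hermitian $3\times3$ octonionic matrices of rank one, up to scalars. The group $\Spin_8$ fixes the diagonal entries. When these are non-zero, the matrix is determined by the two other entries of its first row, whose norms are prescribed. So a general orbit in the cone is $\Spin_8/G_2$.
\end{enumerate}
\end{example}

\begin{proof}[Proof of the Main Theorem]
Suppose that neither (i) nor (ii) holds. By Propositions \ref{binomial} and \ref{quadric}, there is a circuit of degree one with at least three elements. By Proposition \ref{linear} and Lemma \ref{triangle}, the group $G'$ acts through $\Sp_{2a}\times\Sp_{2b}\times\Sp_{2c}$ or $\Spin_8$, and this group determines the spherical system of $\XX$. It therefore determines $\XX$, by Losev's uniqueness theorem \cite{Los}.

For $\sigma\in\Sigma_+$, the $f_\sigma$ are three linear forms satisfying exactly one relation $\sum c_\sigma f_\sigma=0$, and all the $c_\sigma$ are non-zero. By \eqref{ci} we have $\hX\simeq C\times\AA^l$ for some $l\geq0$, where
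$$C=\Big\{\sum_{\sigma\in\Sigma_+}c_\sigma t_\sigma=0\Big\}\subset W.$$
The roots are linearly independent. So, using the torus $\operatorname{Hom}(\ZZ\Delta,\G_m)$, we may assume that the $c_\sigma$ and the constants $f_\theta$, for $\theta\in\Sigma_0$, are all equal to $1$. As the colors have degree one, the graded $G'$-variety $C$ depends only on the acting group.

All this applies to the variety $X_1$ of Example \ref{examples} (b) or (c) with the same group. The cone over $X_1$ is singular exactly at its vertex, so it equals $C$. Then $C$ is singular, and since $\hX$ is smooth outside its vertex, $l=0$. Hence $X\simeq X_1$ equivariantly.

The last assertion follows, because the varieties in (ii), (iii) and (iv) are flag varieties.
\end{proof}

\subsubsection{}
The next result extends \cite{Pas} to arbitrary complexity. In particular, it covers the varieties studied in \cite{LT1} that are smooth and projective of Picard number one, when $G'$ acts non-trivially.

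\begin{corollary}\label{horo}
Let $X$ be a smooth projective horospherical $G$-variety of Picard number one and of any complexity, on which $G'$ acts non-trivially. Then $X$ is horospherical of complexity zero under $G\times S$ for some torus $S$. Hence $X$ is a flag variety or one of the non-homogeneous horospherical varieties listed in \cite{Pas}.
\end{corollary}

\begin{proof}
The orbits are spherical and $\XX$ is a flag variety. So $\Sigma$ is empty, there is no circuit, and Proposition \ref{binomial} applies. The action of $G\times S$ is still horospherical.
\end{proof}

\begin{corollary}\label{one}
Let $X$ be a smooth Fano $G$-variety of Picard number one and complexity one. Then $G$ has a dense orbit in $X$, or $X$ is spherical under a connected reductive subgroup of $\Aut(X)$.
\end{corollary}

\begin{proof}
If there is no dense orbit, then the general orbit is spherical. If $G'$ acts non-trivially, we apply the Main Theorem. Otherwise a torus acts with complexity one, and $X$ is a projective space or a quadric by \cite{LS}; see also \cite{FHN}.
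\end{proof}

\end{document}
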